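\documentclass{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremD}{Theorem D}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\Ex}{Ex}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\Z}{\mathbb{Z}}

\title{\bf\Large Short proofs of the optimal local convergence criteria for integer and Gaussian integer continued fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Short, Stanier, van Son, and Zabolotskii classified the minimal sets of forbidden pairs that force an integer continued fraction to converge, and the minimal reversible such sets for Gaussian integer continued fractions. We give a simpler proof of both classifications. All twenty convergence criteria are instances of one inequality, which yields strictly nested discs. The discs shrink to a point because their squared curvatures are rationals with a common denominator. We also give a short proof of the same authors' theorem on infinite sets of forbidden words.
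\end{abstract}

\section{Introduction}

A continued fraction with integer or Gaussian integer coefficients can diverge only if small coefficients keep occurring. One can therefore force convergence by forbidding a few short patterns of coefficients. Short, Stanier, van Son, and Zabolotskii \cite{SSSZ} found the most economical ways of doing this with patterns of length two. Our purpose is to give short, self-contained proofs of their three main theorems.

We work with negative continued fractions
\[
[b_0,b_1,\dotsc]=b_0-\cfrac{1}{b_1-\cfrac{1}{b_2-\dotsb}}
\]
over $R=\Z$ or $R=\Z[i]$. The convergents are $V_0=\infty$ and $V_n=[b_0,\dots,b_{n-1}]$, and limits are taken in the Riemann sphere. In particular, convergence is unaffected by passing to a tail $[b_n,b_{n+1},\dotsc]$.

Earlier criteria of this kind are due to Tietze \cite{Ti} and Katok and Ugarcovici \cite{KaUg} for the integers, and to Dani and Nogueira \cite{DaNo} for the Gaussian integers. Our method combines two known ideas. The first is the nesting of half-planes, familiar from the parabola theorems \cite{LeTh,PaWa} and used with varying directions by Jones and Thron \cite{JoTh}; see \cite{LoWa} for a general account. The second is that images of the real line under $\mathrm{SL}_2(\Z[i])$ have integer curvatures. These circles go back to Schmidt \cite{Sc}, and their arithmetic is developed by Stange \cite{St}.

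We now recall the definitions from \cite{SSSZ}. A \emph{word} is a finite nonempty sequence in $R$, and a \emph{substring} of a word or continued fraction is a block of consecutive entries. A set of words is \emph{without redundancy} if none of its words is a substring of another. It is \emph{symmetric} if it contains the one-letter word $0$ and is preserved by complex conjugation and by the maps
\[
(x_1,x_2,x_3,\dotsc)\longmapsto(\varepsilon x_1,\varepsilon^{-1}x_2,\varepsilon x_3,\dotsc),\qquad \varepsilon\text{ a unit of }R.
\]
The smallest symmetric set containing $X$ is written $\overline X$. The set $\Ex(X)$ consists of the continued fractions over $R$ in which each tail has a substring from $X$.

\begin{definition}
An \emph{exclusion set} over $R$ is a symmetric set $X$ without redundancy such that every continued fraction over $R$ outside $\Ex(X)$ converges. It is \emph{reversible} if it equals its \emph{reversal}, the set of its words read backwards.
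\end{definition}

Finite exclusion sets are ordered by writing $X\preceq Y$ when $\Ex(X)\subseteq\Ex(Y)$. The \emph{length} of such a set is that of its longest word. Minimality is understood among finite exclusion sets of the given length, and among the reversible ones in Theorem~D. The following three theorems are from \cite{SSSZ}, whose lettering we keep.

\begin{theoremA}
The minimal exclusion sets of length two over $\Z$ are the eighteen sets consisting of $\overline{O_1},\dots,\overline{O_9}$ and their reversals, where
\begin{align*}
O_1&=\{(1,1),(1,2),(2,1),(1,3)\},\\
O_2&=\{(1,1),(1,2),(2,2),(1,3),(1,4)\},\\
O_3&=\{(1,1),(1,2),(2,2),(1,3),(4,1),(4,2)\},
\end{align*}
and, with $P=\{(1,1),(1,2),(2,2),(3,1),(3,2)\}$,
\begin{align*}
O_4&=P\cup\{(4,1),(4,2),(1,5)\}, & O_5&=P\cup\{(4,1),(4,2),(5,2)\},\\
O_6&=P\cup\{(1,4),(4,2),(1,5)\}, & O_7&=P\cup\{(1,4),(4,2),(5,2)\},\\
O_8&=P\cup\{(1,4),(3,4),(1,5)\}, & O_9&=P\cup\{(1,4),(3,4),(5,2)\}.
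\end{align*}
\end{theoremA}

Let $\widehat O$ be the set of integer words $(b_0,\dots,b_{n-1})$ whose convergents $V_0,\dots,V_n$ are distinct and end with $V_n=0$.

\begin{theoremB}
Over $\Z$, the set $\widehat O$ is an exclusion set, and every finite exclusion set $O$ satisfies $\Ex(\widehat O)\subsetneq\Ex(O)$.
\end{theoremB}

For the Gaussian integers, let $\{a,b\}$ stand for the two words $(a,b)$ and $(b,a)$, and put
\begin{align*}
U_0=\bigl\{&\{1,1\},\{1,2\},\{1,3\},\{1,1+i\},\{1,2+i\},\{1,3+i\},\{1+i,1-i\},\{1+i,2-i\},\\
&\{1,i\},\{1,2+2i\},\{1+i,2\}\bigr\}.
\end{align*}

\begin{theoremD}
The minimal reversible exclusion sets of length two over $\Z[i]$ are the two sets $\overline{U_1}$ and $\overline{U_2}$, where
\[
U_1=U_0\cup\bigl\{\{1,1+2i\}\bigr\}\quad\text{and}\quad U_2=U_0\cup\bigl\{\{1+i,2+i\}\bigr\}.
\]
\end{theoremD}

The main difficulty is to prove that the listed sets force convergence. In \cite{SSSZ}, the integer case is reduced to loops in the Farey graph and then settled by an induction on triangulated polygons. The Gaussian case is treated separately. It uses four nesting lemmas, a partition of the products $b_{n-1}b_n$ into blocks of four types, the Hillam--Thron theorem, and further estimates for incomplete blocks.

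We replace both arguments by Proposition~\ref{prop:main}. Each coefficient is given its own half-plane, so nesting holds at every step and there are no blocks. Integrality then shows that the discs shrink to a point, so no analytic convergence theorem is required. For Theorem~D, the direction of the half-plane is found by rounding $b_n/|b_n|$ to an eighth root of unity. The sets $U_1$ and $U_2$ come from the two ways of rounding the direction of $2+i$.

To show that the lists are complete we follow the strategy of \cite{SSSZ}. Our test words are taken from the closed paths found there, and the case distinction in the proof of Theorem~A is theirs.

\section{Half-planes and null words}

This section contains one sufficient condition and one necessary condition for being an exclusion set. Let $F_b(z)=b-1/z$. Given $b_0,b_1,\dotsc$, let $T_n$ be the composition $F_{b_0}\dotsb F_{b_{n-1}}$, with $T_0$ the identity, so that $V_n=T_n(\infty)$. By induction, for $n\geq1$,
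\begin{equation}\label{eq:T}
T_n(z)=\frac{A_nz-A_{n-1}}{B_nz-B_{n-1}},\qquad A_{n-1}B_n-A_nB_{n-1}=1,
\end{equation}
where $(A_0,A_1)=(1,b_0)$, $(B_0,B_1)=(0,1)$, and both sequences satisfy $x_{n+1}=b_nx_n-x_{n-1}$.

\begin{proposition}\label{prop:main}
For $n\geq0$, let $b_n\in\Z[i]$, let $u_n$ be an eighth root of unity, and let $s_n$ and $t_n$ be positive numbers with $s_n+t_n=\Re(\bar u_nb_n)$. Suppose that there is a positive integer $m$ such that, for all $n$, we have $mt_nu_n\in\Z[i]$ and
\begin{equation}\label{eq:main}
2s_nt_{n+1}\geq1+\Re(u_nu_{n+1}).
\end{equation}
Then $[b_0,b_1,\dotsc]$ converges, and its convergents are distinct.
\end{proposition}

\begin{proof}
Let $H_n=\{z:\Re(\bar u_nz)\geq t_n\}\cup\{\infty\}$. Then $F_{b_n}(H_{n+1})$ is the closed disc with centre $b_n-\bar u_{n+1}/(2t_{n+1})$ and radius $1/(2t_{n+1})$. On this disc,
\[
\Re(\bar u_nz)\geq s_n+t_n-\frac{1+\Re(u_nu_{n+1})}{2t_{n+1}}\geq t_n.
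\]
Hence $F_{b_n}(H_{n+1})\subseteq H_n\setminus\{\infty\}$, and the sets $D_n=T_n(H_n)$ satisfy
\[
V_n\in\partial D_n\quad\text{and}\quad D_{n+1}\subseteq D_n\setminus\{V_n\}.
\]
In particular, the $V_n$ are distinct. Since $V_0=\infty$, the sets $D_1,D_2,\dotsc$ are closed Euclidean discs, with diameters $d_1>d_2>\dotsb$. It suffices to prove that $d_n\to0$.

Let $n\geq1$. As $\infty\notin D_n$, we have $B_n\neq0$, and the pole $p=B_{n-1}/B_n$ of $T_n$ lies outside $H_n$, at distance $t_n-\Re(\bar u_np)$ from it. Now $d_n$ is the maximum of $|T_n(z)-V_n|$ on $H_n$, and \eqref{eq:T} gives $|T_n(z)-V_n|=|B_n|^{-2}|z-p|^{-1}$. Therefore
\[
\frac m{d_n}=m|B_n|^2\bigl(t_n-\Re(\bar u_np)\bigr)=\Re(\bar u_ng_n),
\]
where $g_n=mt_nu_n|B_n|^2-mB_{n-1}\bar B_n$ is a Gaussian integer. One of $\bar u_n$ and $\sqrt2\,\bar u_n$ is also a Gaussian integer. So $2m^2/d_n^2$ is a strictly increasing sequence of integers, and $d_n\to0$.
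\end{proof}

We call a word $(b_0,\dots,b_{n-1})$ \emph{null} if $[b_0,\dots,b_{n-1}]=0$, that is, if the last of its \emph{numerators} $A_1,\dots,A_n$ is zero. The reverse of a null word is null, because $A_n$ is the tridiagonal determinant with diagonal $b_0,\dots,b_{n-1}$ and neighbouring entries $1$. We say that $X$ \emph{covers} a word if some substring of that word lies in $X$. We write $w^k$ for $k$ consecutive copies of the word $w$, and $[w^\infty]$ for the continued fraction with period $w$.

The next lemma uses a periodic variant of the construction in \cite[Lemma~3.1]{SSSZ}.

\begin{lemma}\label{lem:null}
A finite exclusion set $X$ over $R$ covers every null word over $R$.
\end{lemma}

\begin{proof}
Let $w=(b_0,\dots,b_{n-1})$ be null. The map $F_0T_n$ fixes $\infty$ and is given by a matrix in $\mathrm{SL}_2(R)$, so it has the form $z\mapsto\sigma z+q$ with $\sigma=\pm1$ and $q\in R$. Thus $F_kT_n(z)=\sigma z+q+k$. If $l=-q-\sigma(q+k)$, then $F_kT_nF_lT_n$ is the identity. Consequently, the convergents of $[(k,w,l,w)^\infty]$ take each of the values $\infty$ and $k$ infinitely often. This continued fraction diverges, so it has a substring in $X$. When $k$ is a large integer, neither $k$ nor $l$ occurs in a word of $X$, and that substring must lie within $w$.
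\end{proof}

We also record the formal step common to Theorems~A and~D.

\begin{lemma}\label{lem:order}
Let $\mathcal Y\subseteq\mathcal X$ be collections of finite exclusion sets over $R$. Suppose that each member of $\mathcal Y$ consists of $0$ and pairs of nonzero numbers, and that no member of $\mathcal Y$ contains another. If each $X\in\mathcal X$ covers all the words of some $Y\in\mathcal Y$, then $\mathcal Y$ is the set of minimal elements of $\mathcal X$.
\end{lemma}

\begin{proof}
For finite exclusion sets, $Y\preceq X$ holds if and only if $X$ covers every $y\in Y$. One direction is clear; for the other, consider $[(k,y)^\infty]$ with $k$ not occurring in $X$. As exclusion sets have no redundancy, it follows that $\preceq$ is antisymmetric. The hypotheses now say that $\mathcal Y$ is an antichain and that each member of $\mathcal X$ lies above a member of $\mathcal Y$. The result follows.
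\end{proof}

\section{Minimal exclusion sets over the integers}

In this section we prove Theorem~A. We first describe each $O_j$ by an inequality.

\begin{lemma}\label{lem:integer}
For each $j\in\{1,\dots,9\}$, the positive integers can be split as $b=s(b)+t(b)$, with $s(b)$ and $t(b)$ positive multiples of $1/30$, in such a way that
\[
O_j=\{(a,b):s(a)t(b)<1\}.
\]
\end{lemma}

\begin{proof}
Put $t(b)=3$ for $b\geq6$, and take the other values from the following table.
\[
\begin{array}{c|ccccc|ccccc}
&\multicolumn{5}{c|}{t(1),\dots,t(5)}&\multicolumn{5}{c}{1/s(1),\dots,1/s(5)}\\\hline
O_1&1/2&1&1&2&3&2&1&1/2&1/2&1/2\\
O_2&2/3&1/2&1&2&3&3&2/3&1/2&1/2&1/2\\
O_3&2/3&1/2&1&3&3&3&2/3&1/2&1&1/2\\
O_4&3/5&1/3&5/2&3&2&5/2&3/5&2&1&1/3\\
O_5&3/5&1/3&5/2&3&3&5/2&3/5&2&1&1/2\\
O_6&3/5&1/3&5/2&2&2&5/2&3/5&2&1/2&1/3\\
O_7&3/5&1/3&5/2&2&3&5/2&3/5&2&1/2&1/2\\
O_8&3/5&1/3&5/2&1&2&5/2&3/5&2&1/3&1/3\\
O_9&3/5&1/3&5/2&1&3&5/2&3/5&2&1/3&1/2
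\end{array}
\]
Both $s(b)$ and $t(b)$ are always at least $1/3$, and are at least $3$ when $b\geq6$. So $s(a)t(b)<1$ requires $a,b\leq5$. In row $O_j$, the $b$th entry on the left is smaller than the $a$th entry on the right exactly when $(a,b)\in O_j$.
\end{proof}

\begin{proof}[Proof of Theorem A]
Take a continued fraction outside $\Ex(\overline{O_j})$, and pass to a tail $[b_0,b_1,\dotsc]$ with no substring in $\overline{O_j}$. We apply Proposition~\ref{prop:main} with
\[
u_n=b_n/|b_n|,\qquad s_n=s(|b_n|),\qquad t_n=t(|b_n|),\qquad m=30.
\]
If $b_n$ and $b_{n+1}$ have opposite signs, then the right side of \eqref{eq:main} is zero. If they have the same sign, then \eqref{eq:main} reads $s_nt_{n+1}\geq1$, which holds by Lemma~\ref{lem:integer}. Hence $\overline{O_j}$ is an exclusion set. Interchanging $s$ and $t$ proves the same for its reversal.

Now let $X$ be a finite exclusion set of length two, and let $C$ be the set of pairs that it covers. For the rest of this proof we abbreviate $(a,b)$ to $ab$. Choose $N\geq2$ not occurring in $X$. The following words are null, as their numerators show.
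\[
\begin{array}{clll}
&\text{word}&\text{numerators}&\text{pairs without }N\\\hline
\text{(a)}&(1,1)&1,0&11\\
\text{(b)}&(1,2,1)&1,1,0&12,21\\
\text{(c)}&(1,3,1,3,1)&1,2,1,1,0&13,31\\
\text{(d)}&(2,1,3,2,1)&2,1,1,1,0&21,13,32\\
\text{(e)}&((2,1,4)^2,2,1)&2,1,2,3,1,1,1,0&21,14,42\\
\text{(f)}&((2,1,3,4)^2,2,1,3)&2,1,1,3,5,2,1,2,3,1,0&21,13,34,42\\
\text{(g)}&((2)^{N-1},1,N)&2,3,\dots,N,1,0&21,22\\
\text{(h)}&(N,2,1,(4,1)^{N-1})&N,(2k+1,k)_{k=N-1,\dots,0}&21,14,41\\
\text{(i)}&(2,1,(5,2,1)^{N-1},3,N)&2,1,(2k+1,3k+2,k+1)_{k=1,\dots,N-1},1,0&21,13,15,52
\end{array}
\]
By Lemma~\ref{lem:null}, $C$ contains at least one of the pairs listed in each row. In particular, $11\in C$. If $12,21\in C$, then (c) shows that $C$ contains $O_1$ or its reversal.

Otherwise, by (b), $C$ contains exactly one of $12$ and $21$. The reversal of $X$ also covers all null words, so we may assume that $12\in C$ and $21\notin C$. Then (g) gives $22\in C$, while (e) and (h) give either $14\in C$ or $41,42\in C$. If $13\in C$, then $C$ contains $O_2$ or $O_3$. If $13\notin C$, then (c) and (d) give $P\subseteq C$. In this case (f) shows that $C$ contains one of $\{41,42\}$, $\{14,42\}$, and $\{14,34\}$, and (i) shows that it contains $15$ or $52$. The six combinations are $O_4,\dots,O_9$. Since $X$ is symmetric, it covers all the words of one of our eighteen sets.

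Finally, none of the eighteen sets contains another. Indeed, the intersections with $\{12,21,22,13,31\}$ of $O_1$, of $O_2$ and $O_3$, of $O_4,\dots,O_9$, and of their reversals are six different sets of size three. Also, neither of $O_2$ and $O_3$ contains the other, and $O_4,\dots,O_9$ are distinct sets of equal size. Lemma~\ref{lem:order} completes the proof.
\end{proof}

\section{An infinite exclusion set over the integers}

In this section we prove Theorem~B. We need the following known fact (see \cite[Theorem~1.3]{ShSt}), whose proof we include.

\begin{lemma}\label{lem:distinct}
An integer continued fraction with distinct convergents converges.
\end{lemma}

\begin{proof}
Since $V_0=\infty$, the convergents $V_n$ are real for $n\geq1$. Fix a rational $p/q$ with $q>0$. If it lies strictly between $V_n$ and $V_{n+1}$, then
\[
\frac1{q|B_{n+1}|}\leq|V_{n+1}-p/q|<|V_{n+1}-V_n|=\frac1{|B_nB_{n+1}|},
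\]
so $|B_n|<q$ and $|V_n-p/q|<1$. This allows only finitely many values of $V_n$, and hence of $n$. Also, $V_n=p/q$ at most once. Thus $V_n$ eventually stays on one side of each rational, so it has a limit in $[-\infty,+\infty]$, and therefore in the Riemann sphere.
\end{proof}

\begin{proof}[Proof of Theorem B]
For $r<s$, applying $T_{r+1}^{-1}$ shows that $V_r=V_s$ if and only if $s\geq r+2$ and $(b_{r+1},\dots,b_{s-1})$ is null. Also, a null word with a proper null prefix has $0$ as a repeated convergent. Hence $\widehat O$ is the set of null words with no proper null substring. It is therefore symmetric and without redundancy, and it covers every null word. A continued fraction outside $\Ex(\widehat O)$ has a tail with no null substring. This tail has distinct convergents, so it converges by Lemma~\ref{lem:distinct}. Thus $\widehat O$ is an exclusion set.

Let $O$ be a finite exclusion set. Lemma~\ref{lem:null} gives $\Ex(\widehat O)\subseteq\Ex(O)$. Choose $N\geq2$ not occurring in $O$. Since $O$ covers the null word (g), it covers $((2)^{N-1},1)$, so
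\[
[(N+3,(2)^{N-1},1)^\infty]\in\Ex(O).
\]
For this continued fraction, let $u_n=1$, let $t_n$ run periodically through $N+1,\frac12,\frac23,\dots,\frac N{N+1}$, and let $s_n=b_n-t_n$. Then $s_nt_{n+1}=1$ for every $n$. By Proposition~\ref{prop:main} the convergents are distinct, so the continued fraction is not in $\Ex(\widehat O)$.
\end{proof}

\section{Minimal exclusion sets over the Gaussian integers}

In this section we prove Theorem~D. Two pairs are \emph{equivalent} if they are related by a sequence of reversals, conjugations, and maps $(a,b)\mapsto(\varepsilon a,\varepsilon^{-1}b)$ with $\varepsilon$ a unit.

Fix $j\in\{1,2\}$. For a nonzero Gaussian integer $b$, let $u(b)$ be the eighth root of unity nearest to $b/|b|$, with one exception: if $j=2$ and $|b|=\sqrt5$, take the nearest fourth root of unity. There are no ties. Put
\[
h(b)=\Re\bigl(b/u(b)\bigr)\quad\text{and}\quad\zeta=(1+i)/\sqrt2.
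\]
The map $u$ commutes with conjugation and with multiplication by units, and $h$ is invariant under both. If $b=x+iy$ with $x\geq y\geq0$, then $u(b)=1$ when $y<(\sqrt2-1)x$ and $u(b)=\zeta$ otherwise, except that $u(2+i)=1$ when $j=2$. In all cases $h(x+iy)\geq\max\{|x|,|y|\}\geq1$.

\begin{lemma}\label{lem:gauss}
Let $a$ and $b$ be nonzero Gaussian integers with
\begin{equation}\label{eq:fail}
h(a)h(b)<2+2\Re\bigl(u(a)u(b)\bigr).
\end{equation}
Then $(a,b)\in\overline{U_j}$.
\end{lemma}

\begin{proof}
The hypothesis and the conclusion depend only on the equivalence class of $(a,b)$. The left side of \eqref{eq:fail} is at least $1$, so after conjugating if necessary we have $u(a)u(b)\in\{1,\zeta,i\}$. The right side is then $4$, $2+\sqrt2$, or $2$, respectively. Since $h(a)h(b)<4$, we may assume that $h(a)<2$, and then, on multiplying by a unit, that $a\in\{1,1+i\}$. With $b=x+iy$, the six remaining cases and their solutions are as follows.
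\[
\begin{array}{cc|l|l|l|l}
a&u(b)&\text{inequality \eqref{eq:fail}}&b\ \text{(either $j$)}&b\ \text{($j=1$ only)}&b\ \text{($j=2$ only)}\\\hline
1&1&x<4&1,\ 2,\ 3,\ 3\pm i&&2\pm i\\
1&\zeta&x+y<2+2\sqrt2&1+i,\ 2+2i&2+i,\ 1+2i&\\
1&i&y<2&i&&\\
1+i&\bar\zeta&x-y<4&1-i&2-i,\ 1-2i&\\
1+i&1&x<1+\sqrt2&1,\ 2&&2\pm i\\
1+i&\zeta&x+y<2&\text{none}&&
\end{array}
\]
Each of these pairs or its conjugate is listed in $U_j$, apart from $(1+i,1-2i)$, which is equivalent to $(1+i,2-i)$.
\end{proof}

\begin{proof}[Proof of Theorem D]
Take a continued fraction outside $\Ex(\overline{U_j})$, and pass to a tail $[b_0,b_1,\dotsc]$ with no substring in $\overline{U_j}$. Put
\[
u_n=u(b_n)\quad\text{and}\quad s_n=t_n=h(b_n)/2.
\]
Then $4t_nu_n=b_n+u_n^2\bar b_n\in\Z[i]$, and Lemma~\ref{lem:gauss} gives \eqref{eq:main}. By Proposition~\ref{prop:main} the continued fraction converges. Hence $\overline{U_1}$ and $\overline{U_2}$ are reversible exclusion sets.

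Now let $X$ be a finite reversible exclusion set of length two. The pairs that it covers form a union of equivalence classes, and by Lemma~\ref{lem:null} they include an adjacent pair from each null word. To recognise classes below, note that if $a\in\{1,1+i\}$, then a pair is equivalent to $(a,b)$ whenever one of its entries is a unit multiple of $a$ and its product is $ab$ or $\bar a\bar b$.

Let $(a,b)$ be one of the first eight pairs of $U_0$, and put $c=\bar a\bar b/a$ and $d=ab-2$. Then $|d|^2\in\{0,1,2\}$. All adjacent pairs of $(a,b,a,c,a,b,a)$ are equivalent to $(a,b)$, and the numerators of this word are
\[
a,\quad d+1,\quad ad,\quad |d|^2+d-1,\quad a(|d|^2-1),\quad d(|d|^2-2)+|d|^2-1,\quad ad(|d|^2-2).
\]
So a prefix of length $3$, $5$, or $7$ is null, and $X$ covers $(a,b)$.

The other three pairs of $U_0$ are $(1,i)$ and two pairs $(a,b)$ with $ab=2+2i$. For these we use the following null words, in which all adjacent pairs are again equivalent.
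\[
\begin{array}{ll}
\text{word}&\text{numerators}\\\hline
(1,i,-1,-i,1)&1,\ -1+i,\ -i,\ -i,\ 0\\
(a,b,-ia,ib,-a,-b,ia)&a,\ 1+2i,\ (1-i)a,\ -1+2i,\ -ia,\ -1,\ 0
\end{array}
\]
Thus $X$ covers all of $U_0$.

Last, let $v=(1,1-2i,-1+i,-2+i,-i,2+i,1+i)$. The word $(v,-1-2i,-v)$ is null, since its numerators are
\begin{gather*}
1,\ -2i,\ 1+2i,\ -4-i,\ -2+2i,\ -2+3i,\ -3-i,\ 3+4i,\\
-3i,\ 3-i,\ 2-i,\ -3i,\ 1+i,\ -1,\ 0.
\end{gather*}
Each of its adjacent pairs is equivalent to $(1,1+2i)$ or $(1+i,2+i)$. So $X$ covers all of $\overline{U_1}$ or all of $\overline{U_2}$. Neither of these sets contains the other, because only the first has a pair with product $1+2i$ and only the second has a pair with product $1+3i$. Lemma~\ref{lem:order} completes the proof.
\end{proof}

We end by noting that the method also gives a rate of convergence. In the proof of Proposition~\ref{prop:main}, the numbers $m/d_1<m/d_2<\dotsb$ are positive elements of $\Z\cup\frac1{\sqrt2}\Z$, so $n\leq(1+\sqrt2)m/d_n$. Taking $m=4$, we see that a continued fraction with no substring in $\overline{U_j}$ has a limit $V$ with $|V_n-V|<10/n$ for all $n\geq1$. The order $1/n$ is best possible, because $[2,2,2,\dotsc]$ has convergents $V_n=1+1/n$.

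\end{document}
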